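\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OGr}{\operatorname{OGr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
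\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}

\title{Higher Kuznetsov components and derived categories of Fano schemes of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Orlov showed that the derived category of a Fano complete intersection is glued from line bundles and a category of matrix factorizations. We prove a theorem of this kind for its Fano schemes of linear subspaces, for every multidegree and every dimension of the subspaces, when the ambient dimension is large.

To a family of complete intersections we attach explicit categories of matrix factorizations $\cK_0,\cK_1,\cK_2,\dots$. The derived category of the relative Fano scheme of $(k-1)$-planes has a semiorthogonal decomposition into copies of $\cK_0,\dots,\cK_k$, with explicit multiplicities. The fibers may be singular. For a smooth cubic of large dimension, we also embed the symmetric square of the Kuznetsov component in the derived categories of the higher Fano schemes.
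\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X\subset\bbP^{n-1}$ be a Fano complete intersection of multidegree $(d_1,\dots,d_r)$. There is a semiorthogonal decomposition
\begin{equation}\label{orlov}
\Db(X)=\Big\langle \Ku(X),\cO(1),\dots,\cO\big(n-\textstyle\sum d_i\big)\Big\rangle,
\end{equation}
and Orlov \cite{Orl} identified the \emph{Kuznetsov component} $\Ku(X)$ with a graded category of singularities, or equivalently of matrix factorizations. For a quadric fibration $\cQ\to S$, Kuznetsov \cite{Kuz} proved the relative version of \eqref{orlov}, in which the interesting component is the derived category $\Db(S,\mathcal Cl_0)$ of the even Clifford algebra.

Much less is known about the Fano schemes of linear subspaces of $X$. Shah \cite{Shah} embeds $\Db(S,\mathcal Cl_0)$ in the derived category of the relative orthogonal Grassmannian $\OGr(k,\cQ)$, and for $k=2$ decomposes this category up to a residual piece. For an intersection of two quadrics, \cite{BBF} predicts a decomposition into symmetric powers of a curve. For a cubic fourfold, Kemboi and Segal \cite{KS} identify the derived category of the variety of lines with $\Sym^2\Ku(X)$.

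These examples suggest a general pattern. Each Fano scheme should contribute one new category, and the rest of its derived category should consist of copies of the categories contributed by smaller subspaces. We prove this for every multidegree once $n$ is large.

Fix a smooth base $S$, a vector bundle $\cE$ of rank $n$ on $S$, and forms $f_i\in H^0(S,\Sym^{d_i}\cE^\vee\otimes\cL_i^\vee)$ cutting out $X\subset\bbP(\cE)$. Let $F_k\subset\Gr(k,\cE)$ be the scheme of $k$-dimensional subspaces on which all the $f_i$ vanish. Thus $F_0=S$ and $F_1=X$, and $F_k=\OGr(k,\cQ)$ for a quadric fibration. Put
\[
d=\max_i d_i,\qquad N_k=\sum_{i=1}^r\binom{d_i+k-1}{k},\qquad m_j=\left\lfloor \frac{n}{(d+2)^j}\right\rfloor,\qquad t_j=n-m_j .
\]
A smooth fiber of $F_k\to S$ of the expected dimension has canonical bundle $\cO(N_k-n)$.

For $U=\bbC^j$ let $R(U)=\bigoplus_i\Sym^{d_i}U\otimes\cL_i$. The total space $Y_j$ of the bundle $\Hom(U,\cE)\oplus R(U)$ carries the $\GL(U)$-invariant function $w(x,p)=\langle f,x(p)\rangle$. For integers $I=(c_1>\dots>c_j)$, write $V_I=\bbS^{I-\rho}U^\vee$, where $\rho=(j-1,\dots,1,0)$. Consider the finite set
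\begin{equation}\label{omega}
\Omega_j=\{\,c_1>\dots>c_j\ge0\ :\ c_1+\dots+c_u\le t_j+t_{j-1}+\dots+t_{j-u+1}\ \text{ for }1\le u\le j\,\}.
\end{equation}
The \emph{$j$th Kuznetsov component} $\cK_j$ is the category of equivariant graded matrix factorizations of $w$ on $Y_j$ which are built, locally on $S$, from the representations $V_I$ with $I\in\Omega_j$. For example, $\cK_0=\Db(S)$. In the range we consider, $\cK_1$ is the usual Kuznetsov component enlarged by some of the line bundles in \eqref{orlov}.

Our first theorem extends the embedding theorem of \cite{Shah} to all of these categories. For fixed $j$, its hypothesis is within a constant factor of the Fano condition $n>N_k$.

\begin{theorem}\label{embedding}
Let $1\le j<k$ and $n\ge(d+2)^j(N_k+k)$. If $F_k$ has the expected dimension, then there is an $S$-linear fully faithful functor $\cK_j\to\Db(F_k)$.
\end{theorem}

The main result is that these categories account for all of $\Db(F_k)$. For $0\le j\le k$, let $\mu_{k,j}$ be the number of sequences of integers $n>c_1>\dots>c_{k-j}$ such that
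\begin{equation}\label{prefix}
\sum_{i=u}^{k-j}(c_i-t_{k+1-i})>0\qquad\text{for }1\le u\le k-j .
\end{equation}
Every sequence with entries greater than $t_k$ qualifies. So when $m_k\ge1$ we have
\begin{equation}\label{mubounds}
\mu_{k,k}=1,\qquad \binom{m_k-1}{k-j}\le\mu_{k,j}\le\binom{n}{k-j},
\end{equation}
and $\mu_{k,j}$ has order $n^{k-j}$ as $n\to\infty$.

\begin{theorem}\label{sod}
Let $k\geq1$ and $n\ge(d+2)^k\,kN_k$. If $F_k$ has the expected dimension, then $\Db(F_k)$ has an $S$-linear semiorthogonal decomposition whose components are, in a suitable order, $\mu_{k,j}$ copies of $\cK_j$ for each $j=0,\dots,k$.
\end{theorem}

There is no further assumption on the singularities of $X$ or $F_k$. The categories $\cK_j$ do not depend on $k$, so every component of the decomposition of $\Db(F_j)$ occurs again in that of $\Db(F_k)$. By \eqref{mubounds}, $\mu_{k,i}\ge\mu_{j,i}$ for $i\le j<k$ and large $n$, which gives the following.

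\begin{corollary}
Fix the multidegree and integers $j<k$. Suppose that $n$ is sufficiently large and that $F_j$ and $F_k$ have the expected dimension. Then any additive invariant of $\Db(F_j)$, such as algebraic $K$-theory or Hochschild homology, is a direct summand of the same invariant of $\Db(F_k)$.
\end{corollary}

For cubics, the functors of Theorem \ref{embedding} also carry the category studied in \cite{KS} into the higher Fano schemes.

\begin{theorem}\label{cubic}
Let $X\subset\bbP^{n-1}$ be a smooth cubic, let $k\ge2$, and suppose that $2n\ge3\big(\binom{k+2}{2}+k+9\big)$. If $F_k$ has the expected dimension, then $\Sym^2\Ku(X)$ embeds fully faithfully in $\Db(F_k)$.
\end{theorem}

The proofs use windows \cite{Seg,DS,HL,BFK19}, starting from Kapranov's collection on the Grassmannian \cite{Kap}. We shrink a polytope of weights one face at a time, using Koszul complexes. This method is due to \v Spenko and Van den Bergh \cite{SVdB17,SVdB21}. It underlies Toda's proof of the Quot formula \cite{Tod}, which is the model for the shape of Theorem \ref{sod}, as well as the decompositions of \cite{PT,BPT}. In those settings a symmetry of the representation ensures that the Koszul complexes fit inside the polytope. Our representation is not quasi-symmetric, even for $\operatorname{SL}(U)$ when $k\ge3$. For recent work on non-abelian windows from the physical side, see \cite{EHKR}.

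The new step is to use Koszul complexes that do not fit. The Koszul complex in the variables $x$ lowers a weight by as much as $n$, so it leaves the window through the opposite side. We push the excess back with Koszul complexes in the variables $p$, which may violate other faces in turn. A potential function shows that these corrections terminate, and that they never return to the original face.

Our results fall short of what one would hope for in two respects. They do not cover the whole Fano range, and the categories $\cK_j$ are far from minimal. In particular, they do not prove the conjecture of \cite{BBF}.

\subsection*{Outline of the paper}
Section \ref{background} recalls matrix factorizations and their weights. Section \ref{functors} constructs the induction functors and estimates their weights by the Borel--Weil--Bott theorem. Section \ref{kapranov} identifies $\Db(F_k)$ with a window. Theorems \ref{embedding} and \ref{sod} are proved in Sections \ref{embeddingsection} and \ref{sodsection}. Section \ref{examples} treats quadrics and cubics, and contains the proof of Theorem \ref{cubic}.

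\section*{Conventions}
We work over $\bbC$. The base $S$ is smooth and quasi-projective, the $\cL_i$ are line bundles on $S$, all $d_i\ge1$, and $d\ge2$. We say that $F_k$ has the expected dimension if it is cut out by a regular section of $R(\cU)^\vee$, where $\cU$ is the tautological subbundle on $\Gr(k,\cE)$. All functors are derived. In a decomposition $\langle\mathcal A,\mathcal B\rangle$ there are no morphisms from $\mathcal B$ to $\mathcal A$.

\section{Background}\label{background}
Fix $k$, and put $U=\bbC^k$ and $G=\GL(U)$. Let $T$ be the diagonal torus, acting on $U^\vee$ with characters $e_1,\dots,e_k$. The characters of $T$ on a fiber of $Y_k\to S$ are the $e_a$, each $n$ times, and the vectors $-\alpha$. Here $\alpha\in\bbZ^k_{\ge0}$ runs over the exponents of the monomials of degrees $d_1,\dots,d_r$, counted with multiplicity. We call these vectors \emph{exponents}. Writing $|\alpha|$ for the sum of the entries, we have
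\begin{equation}\label{exponents}
1\le|\alpha|\le d,\qquad \sum_\alpha\alpha=(N_k,\dots,N_k).
\end{equation}

\subsection{Matrix factorizations}
Let $\bbC^*_R$ act on $Y_k$ with weight $0$ on $x$ and weight $2$ on $p$. A factorization is a $G\times\bbC_R^*$-equivariant coherent sheaf with a $G$-invariant endomorphism of $R$-weight $1$ whose square is $w$. We write $\MF_k$ for the derived category of factorizations. We use the following standard facts \cite{Seg,ADS,BFK14}.
\begin{enumerate}[(F1)]
\item Every object has a locally free representative. If a pullback functor induces isomorphisms on the Ext groups between the underlying bundles of two factorizations, then it does so on morphisms between the factorizations. This may be checked locally on $S$.
\item Restriction to an invariant open subset is essentially surjective. It is an equivalence if the subset contains the critical locus of $w$.
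\end{enumerate}
Let $Y_k^+\subset Y_k$ be the locus where $x$ is injective. Then $Y_k^+/G$ is the total space of $R(\cU)$ over $\Gr(k,\cE)$. If $F_k$ has the expected dimension, Kn\"orrer periodicity \cite{Isik,Shi,Hir} gives an $S$-linear equivalence
\begin{equation}\label{knorrer}
\MF(Y_k^+/G,w)\simeq\Db(F_k).
\end{equation}

\subsection{Weights}
By a \emph{weight} we mean a set $I$ of $k$ distinct integers, which we list in decreasing order. The restriction $M|_0$ of $M\in\MF_k$ to the zero section is a bounded complex of $G$-equivariant sheaves on $S$. Let $\wt(M)$ be the finite set of weights $I$ such that $V_I$ occurs in its cohomology. In an exact triangle, each weight of one term is a weight of one of the other two.

For a set of weights $\Omega$, let $\MF_k(\Omega)$ be the subcategory of objects $M$ with $\wt(M)\subset\Omega$. It is triangulated and $S$-linear. We write $\MF_k[a,b]$ when $\Omega$ consists of all $I\subset[a,b]$. The next lemma shows that $\cK_j=\MF_j(\Omega_j)$.

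\begin{lemma}\label{minimal}
Over an affine open subset of $S$, every $M\in\MF_k$ is isomorphic to a factorization with underlying bundle $\bigoplus_{I\in\wt(M)}V_I\otimes P_I\otimes\cO$, where the $P_I$ are vector bundles on the base. In particular, $M=0$ if $\wt(M)$ is empty.
\end{lemma}
\begin{proof}
Combining the center of $G$ with $\bbC_R^*$ gives a grading in which the coordinates $x$ have degree $1$ and the coordinates $p$ have degrees $2d-d_i>0$. By graded Nakayama, a locally free representative has the form $P\otimes\cO$, with $P$ an equivariant bundle on the base. Write its differential as $\delta_0+\delta_+$, where $\delta_0$ is the differential of $M|_0$.

The isotypic components of $(P,\delta_0)$ outside $\wt(M)$ are bounded acyclic complexes of projectives, so they have a contracting homotopy $h$. The operator $h\delta_+$ has degree zero and vanishes on the zero section, so it is nilpotent. The perturbation lemma therefore removes these components.
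\end{proof}

\section{Induction functors and the Borel--Weil--Bott theorem}\label{functors}
The constructions of this section are those of \cite{SVdB21,Tod}, specialized to our setting. For $1\le s\le k$ we use the cocharacters
\[
\lambda_s^-=(\underbrace{-1,\dots,-1}_{s},0,\dots,0),\qquad
\lambda_s^+=(0,\dots,0,\underbrace{1,\dots,1}_{s}).
\]
Let $\lambda$ be one of them, and put $j=k-s$. Its centralizer is $L\cong\GL_s\times\GL_j$. Its fixed locus in $Y_k$ is $Y_j$, on which $\GL_s$ acts trivially. Hence the category $\MF^\lambda$ of $L$-equivariant factorizations on $Y_j$ is an orthogonal sum of copies of $\MF_j$, indexed by the irreducible representations of $\GL_s$.

The weights of $A\in\MF^\lambda$ are the tuples $\chi+\rho$, where $\rho=(k-1,\dots,0)$ and $\chi$ is the highest weight of an irreducible representation of $L$ in the cohomology of $A|_0$. We call $A$ \emph{dominant} if all its weights are strictly decreasing. We say that $A$ has \emph{degree} $v$ if $\lambda$ acts on it with weight $v-\langle\lambda,\rho\rangle$.

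For $I=(c_1>\dots>c_k)$, put $\l(I)=\sum_i\lambda_ic_i$. For $\lambda_s^+$ this is the sum of the $s$ smallest entries. For $\lambda_s^-$ it is minus the sum of the $s$ largest entries. The lowest degree occurring in $V_I$ is $\lambda(I)$, and the part of that degree is the irreducible representation of $L$ with highest weight $I-\rho$.

For $M\in\MF_k$, let $M_v\in\MF^\lambda$ be the summand of degree $v$ of $M|_{Y_j}$. We write $M\ge v$ if $\lambda(I)\ge v$ for all $I\in\wt(M)$, and define $M>v$ in the same way. If $M\ge v$, then $M_v$ is dominant and
\begin{equation}\label{lowest}
\wt(M_v)=\{I\in\wt(M):\lambda(I)=v\}.
\end{equation}

Let $Y^{\ge0}\subset Y_k$ be the subbundle on which $\lambda$ has nonnegative weights, and let $P\subset G$ be the parabolic subgroup defined in the same way. There are maps
\[
Y_j/L\xleftarrow{\ q\ }Y^{\ge0}/P\xrightarrow{\ \pi\ }Y_k/G,
\]
with $\pi$ proper and $q^*w=\pi^*w$. Define $\Phi_\lambda=\pi_*q^*:\MF^\lambda\to\MF_k$.

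\begin{lemma}\label{adjunction}
If $A$ has degree $v$ and $M\ge v$, then restriction gives a natural isomorphism
\[
R\Hom(M,\Phi_\lambda A)\simeq R\Hom(M_v,A).
\]
In particular, this complex vanishes if $M>v$.
\end{lemma}
\begin{proof}
The left side is $R\Hom(\pi^*M,q^*A)$, and restriction to $Y_j/L$ maps it to the right side. By Lemma \ref{minimal} and (F1), we may assume that $S$ is affine and replace $M$ and $A$ by representations $V$ and $V'$. Here $V$ has degrees at least $v$, and $V'$ has degree $v$.

Let $\mathfrak n$ be the nilradical of the Lie algebra of $P$. The Ext groups on $Y^{\ge0}/P$ are computed by the complex
\[
\Big((V^\vee\otimes V')\otimes\cO(Y^{\ge0})\otimes\textstyle\bigwedge^\bullet\mathfrak n^\vee\Big)^L .
\]
All three factors have nonpositive $\lambda$-weights, so only their parts of weight zero contribute. What remains is $\big((V_v)^\vee\otimes V'\otimes\cO(Y_j)\big)^L$, as required.
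\end{proof}

A \emph{$\lambda$-successor} of $I=(c_1>\dots>c_k)$ is a weight obtained by reordering a tuple $I+\sigma$ with distinct entries, where $\sigma$ is as follows.
\begin{itemize}
\item For $\lambda_s^-$: the vector $\sigma\neq0$ satisfies $-n\le\sigma_i\le0$ for $i\le s$, and $\sigma_i=0$ for $i>s$.
\item For $\lambda_s^+$: the vector $\sigma$ is the sum of a nonempty subfamily of the exponents $\alpha$ with $\langle\lambda_s^+,\alpha\rangle>0$.
\end{itemize}
Every successor $I'$ satisfies
\begin{equation}\label{increase}
\lambda(I')>\lambda(I).
\end{equation}
Indeed, in the first case no entry goes up, the sum of the first $s$ entries goes down, and any other $s$ entries already had a smaller sum. The second case is symmetric.

\begin{lemma}\label{bwb}
Let $A\in\MF^\lambda$ be dominant of degree $v$. Every weight of $\Phi_\lambda A$ is a weight of $A$ or a $\lambda$-successor of one. Hence $\Phi_\lambda A\ge v$. The map $(\Phi_\lambda A)_v\to A$ which corresponds to the identity under Lemma \ref{adjunction} is an isomorphism.
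\end{lemma}
\begin{proof}
We work locally on $S$. Let $i:Y^{\ge0}\to Y_k$ be the inclusion, with normal bundle $\mathcal N$. By base change, $(\Phi_\lambda A)|_0=R\mathrm{Ind}_P^G(C)$, where $C=(i_*q^*A)|_0$.

The inclusion $i$ splits $L$-equivariantly. So, as an $L$-equivariant object, $i_*q^*A$ is the tensor product of the pullback of $A$ with a Koszul factorization on $\bigwedge^\bullet\mathcal N^\vee$. It follows that the fiber $C'$ of the natural $P$-equivariant map $C\to A|_0$ involves only those representations of $L$ which occur in $H^*(A|_0)\otimes\bigwedge^{>0}\mathcal N^\vee$.

The characters of $T$ on $\bigwedge^{>0}\mathcal N^\vee$ are the vectors $\sigma$ listed above. So these representations have highest weights $I-\rho+\sigma$ with $I\in\wt(A)$. By Borel--Weil--Bott, the derived induction of such a representation is zero or a shift of $V_{I'}$, where $I'$ is a successor of $I$. By \eqref{increase}, $R\mathrm{Ind}_P^G(C')$ lies in degrees greater than $v$.

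Since $A$ is dominant, induction takes the constituent of $A|_0$ of weight $I$ to $V_I$. The evaluation map identifies the degree $v$ part of $V_I$ with that constituent. This proves the first assertion, and shows that $(\Phi_\lambda A)_v\to A$ is an isomorphism on the zero section. Its cone vanishes by Lemma \ref{minimal}.
\end{proof}

\begin{corollary}\label{move}
Suppose that $M\ge v$. There is an exact triangle
\[
M'\to M\to\Phi_\lambda(M_v)
\]
with $M'>v$. Every weight of $M'$ is either a weight of $M$, or a $\lambda$-successor of a weight $I\in\wt(M)$ with $\lambda(I)=v$.
\end{corollary}
\begin{proof}
Take the map $M\to\Phi_\lambda(M_v)$ corresponding to the identity of $M_v$. By Lemma \ref{bwb} it is an isomorphism in degree $v$. Hence $M'\ge v$ and $M'_v=0$, and we conclude by \eqref{lowest}.
\end{proof}

When $v$ is the minimum of $\lambda$ on $\wt(M)$, we call the passage from $M$ to $M'$ the \emph{$\lambda$-move}. It removes the weights at which $\lambda$ is minimal, and introduces only their successors.

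\section{The Fano scheme as a window}\label{kapranov}
The following is a version of Kapranov's theorem, in the form used in \cite{DS,ADS}.

\begin{proposition}\label{window}
Suppose that $n>k\ge1$ and that $F_k$ has the expected dimension. For every $a\in\bbZ$, restriction to $Y_k^+$ induces an $S$-linear equivalence
\[
\MF_k[a,a+n-1]\simeq\Db(F_k).
\]
\end{proposition}
\begin{proof}
Twisting by $\det U$, we may take $a=0$. For $I,J\subset[0,n-1]$, every summand $\bbS^\nu U^\vee$ of $V_I^\vee\otimes V_J$ has $\nu_k\ge k-n$. Tensoring with $\Sym^\bullet R(U)^\vee$ preserves this inequality. By Borel--Weil--Bott, the corresponding bundles have no higher cohomology on the fibers of $\Gr(k,\cE)\to S$. Moreover, the complement of $Y_k^+$ has codimension $n-k+1\ge2$. So, locally on $S$, restriction induces isomorphisms on all Ext groups between the bundles $V_I\otimes\cO$. Full faithfulness follows from Lemma \ref{minimal} and (F1).

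For essential surjectivity, extend a factorization on $Y_k^+$ to an object $M\in\MF_k$. A $\lambda_1^-$-move does not change $M|_{Y_k^+}$, because for this cocharacter $x$ is not injective anywhere on the image of $\pi$. By \eqref{increase}, the move lowers the largest integer occurring in a weight.

Apply such moves to the dual factorization, whose weights are the sets $(k-1)-I$, and dualize back. In this way we arrange that all weights of $M$ have nonnegative entries. Now apply $\lambda_1^-$-moves to $M$ for as long as an entry at least $n$ occurs. Such an entry is lowered by at most $n$, so no negative entry appears, and we end in $\MF_k[0,n-1]$. Finally, compose with \eqref{knorrer}.
\end{proof}

\section{Proof of Theorem \ref{embedding}}\label{embeddingsection}
Any category of factorizations on $Y_j$ embeds, provided that its weights leave enough room.

\begin{proposition}\label{hall}
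Let $1\le j<k<n$ and $h\ge N_j-1$, and put $\ell=n-1-h-N_k+N_j$. Suppose that $F_k$ has the expected dimension. Then each subset $J\subset[-\ell,-1]$ with $k-j$ elements determines an $S$-linear fully faithful functor
\[
\Phi_J:\MF_j[0,h]\to\Db(F_k).
\]
There are no morphisms from the image of $\Phi_J$ to that of $\Phi_{J'}$ if $J\ne J'$ and $\sum J\ge\sum J'$.
\end{proposition}
\begin{proof}
Put $s=k-j$ and $\lambda=\lambda_s^+$, and let $U'$ be the standard representation of $\GL_j$. For $A\in\MF_j[0,h]$, set
\[
A_J=\big(A\otimes(\det U')^{s}\big)\boxtimes V_J\in\MF^\lambda .
\]
The twist compensates for the change of $\rho$, so the weights of $A_J$ are the concatenations $(I,J)$ with $I\in\wt(A)$. Thus $A_J$ is dominant of degree $\sum J$. Define $\Phi_J(A)=\Phi_\lambda(A_J)$.

By \eqref{exponents}, passing to a successor raises each of the first $j$ entries by at most $N_k-N_j$, and each of the others by at most $N_k$. By Lemma \ref{bwb}, the object $\Phi_J(A)$ lies in $\MF_k[-\ell,h+N_k-N_j]$. This interval contains $n$ integers, so Proposition \ref{window} identifies the category with $\Db(F_k)$.

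Lemmas \ref{adjunction} and \ref{bwb} show that $R\Hom(\Phi_JA,\Phi_{J'}B)$ vanishes if $\sum J>\sum J'$, and equals $R\Hom(A_J,B_{J'})$ if the sums agree. The latter complex is $R\Hom(A,B)$ for $J=J'$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
By \eqref{omega}, we have $\cK_j\subset\MF_j[0,t_j]$. The hypothesis gives $t_j\ge m_j\ge N_k+k$. So Proposition \ref{hall} applies with $h=t_j$, and $\ell=m_j-1-N_k+N_j\ge k-j$.
\end{proof}

\section{Proof of Theorem \ref{sod}}\label{sodsection}
Assume the hypotheses of Theorem \ref{sod}. Put $D=kN_k$ and $b_i=t_{k+1-i}$ for $1\le i\le k+1$, so that $b_{k+1}=0$. We have $m_j\ge(d+2)m_{j+1}$ and $m_k\ge D$. Therefore $b_1<n$, and
\begin{equation}\label{gap}
b_s-b_{s+1}\ \ge\ d\,(n-b_s)+D\qquad\text{for }1\le s\le k .
\end{equation}

\subsection{The filtration}
For $c\in\bbZ^k$ and $0\le u\le k$, put
\[
E_u(c)=(\text{the sum of the $u$ largest entries of $c$})-(b_1+\dots+b_u).
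\]
The \emph{level} of a weight $I$ is the pair $(e,s)$, where $e=\max_uE_u(I)\ge0$ and $s$ is the smallest index with $E_s(I)=e$. We order levels by declaring
\[
(e',s')>(e,s)\quad\text{if } e'>e,\ \text{ or if } e'=e \text{ and } s'<s .
\]
If $I=(c_1>\dots>c_k)$ has level $(e,s)$ with $e>0$, then $E_s(I)>E_{s-1}(I)$, which means that
\begin{equation}\label{high}
c_s>b_s .
\end{equation}

Let $\cW_{e,s}$ be the category of factorizations whose weights are contained in $[0,n-1]$ and have level at most $(e,s)$. These categories form a finite filtration of $\MF_k[0,n-1]\simeq\Db(F_k)$. Its smallest term is $\cW_{0,0}=\cK_k$.

For the rest of the section, fix a level $(e,s)$ with $e>0$, and put
\[
j=k-s,\qquad\lambda=\lambda_s^-,\qquad v=-(e+b_1+\dots+b_s).
\]
The condition $E_s(I)\le e$ is then the same as $\lambda(I)\ge v$.

The weights of level $(e,s)$ in $[0,n-1]$ are exactly the concatenations $(J,I')$ with the following two properties.
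\begin{itemize}
\item The sequence $J=(c_1>\dots>c_s)$ has $c_1<n$ and $\sum_{i\le s}(c_i-b_i)=e$, and satisfies \eqref{prefix}. Condition \eqref{prefix} says that $E_u<E_s$ for $u<s$.
\item The sequence $I'$ belongs to $\Omega_j$. This says that its entries are nonnegative and that $E_u\le E_s$ for $u>s$.
\end{itemize}
Any such concatenation is strictly decreasing, since $c_s>b_s>b_{s+1}$ and the entries of $I'$ are at most $b_{s+1}$.

Let $\cC_{e,s}\subset\MF^\lambda$ be the category of objects having only these weights. The last $j$ entries of $\rho$ are $(j-1,\dots,0)$, so there is an orthogonal decomposition
\begin{equation}\label{face}
\cC_{e,s}=\bigoplus_J V_J\boxtimes\cK_j .
\end{equation}
By \eqref{lowest}, the assignment $M\mapsto M_v$ is a functor $\cW_{e,s}\to\cC_{e,s}$. Its kernel is the preceding term of the filtration. We will construct a fully faithful right adjoint to it.

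Lemma \ref{adjunction} suggests $\Phi_\lambda$ as the adjoint, but this functor need not take values in $\cW_{e,s}$. We correct it by moves.

\subsection{A potential function}
For $c\in\bbZ^k$, define
\[
\pen(c)=\sum_{i\,:\,c_i<0}\big(d\,|c_i|+D\big),\qquad
\varphi(c)=\max_{s\le u\le k}E_u(c)+\pen(c).
\]
Both functions are invariant under permutations. They satisfy $\pen\ge0$ and $\varphi\ge E_k+\pen\ge-(b_1+\dots+b_k)$. The weights of level $(e,s)$ in $[0,n-1]$ have $\varphi=e$.

\begin{lemma}\label{xlemma}
Let $I=(c_1>\dots>c_k)$ and $1\le s'\le s$, and suppose that $c_{s'}>b_s$. Then every $\lambda_{s'}^-$-successor $I'$ of $I$ satisfies $\varphi(I')<\varphi(I)$.
\end{lemma}
\begin{proof}
We lower the entries one at a time. Each step replaces an entry $a>b_s$ by an integer $a'$ with $a-n\le a'<a$. It suffices to show that no step increases $\varphi$, and that the first step decreases it. Let $E$ be the value of $\max_{u\ge s}E_u$ before a given step.

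Suppose first that $a'\ge0$. Then $\pen$ does not change, and no $E_u$ increases. At the first step the entries are distinct and $a$ is among the $s$ largest, so every $E_u$ with $u\ge s$ decreases strictly.

Now suppose that $a'<0$. Then $\pen$ increases by
\[
d\,|a'|+D\ \le\ d(n-a)+D\ <\ d(n-b_s)+D .
\]
Take any $u\ge s$ entries of the new tuple, and subtract $b_1+\dots+b_u$ from their sum.
\begin{itemize}
\item If they include the entry $a'$, then restoring $a$ shows that the result is at most $E-(a-a')<E-a$.
\item If they do not, then $u<k$, and together with $a$ they form $u+1$ entries of the old tuple. So the result is at most $E+b_{u+1}-a$.
\end{itemize}
In both cases the result is less than $E-(b_s-b_{s+1})$. By \eqref{gap}, the step decreases $\varphi$ strictly.
\end{proof}

\begin{lemma}\label{plemma}
Let $I=(c_1>\dots>c_k)$ with $c_k<0$. Then every $\lambda_1^+$-successor $I'$ of $I$ satisfies $\varphi(I')\le\varphi(I)$ and $\pen(I')<\pen(I)$.
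\end{lemma}
\begin{proof}
Up to order, $I'=I+\sigma$, where $\sigma$ is a nonempty sum of exponents $\alpha$ with $\alpha_k\ge1$. By \eqref{exponents},
\[
\sigma_k\ge1,\qquad |\sigma|\le\min(d\sigma_k,\,D).
\]
Each $E_u$ increases by at most $|\sigma|$. No summand of $\pen$ increases. The summand belonging to $c_k$ decreases by $d\sigma_k$ if $c_k+\sigma_k<0$, and by more than $D$ otherwise.
\end{proof}

\subsection{The right adjoint}
\begin{proposition}\label{key}
For each $A\in\cC_{e,s}$ there is an exact triangle
\[
K\to\Phi_\lambda A\to C
\]
with $K\in\cW_{e,s}$, with $R\Hom(\cW_{e,s},C)=0$, and with $C_v=0$.
\end{proposition}
\begin{proof}
Call a weight \emph{allowed} if it is contained in $[0,n-1]$ and has level at most $(e,s)$. Starting from $M=\Phi_\lambda A$, we perform a sequence of moves which preserves the following property:
\begin{equation}\label{invariant}
\text{every weight of $M$ which is not allowed has }\varphi<e .
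\end{equation}
This holds at the start. The weights of $A$ are allowed and have $\varphi=e$. By Lemma \ref{bwb}, the other weights of $\Phi_\lambda A$ are their successors, and these have $\varphi<e$ by \eqref{high} and Lemma \ref{xlemma}.

Suppose that $M$ satisfies \eqref{invariant} but does not lie in $\cW_{e,s}$. We choose a cocharacter $\lambda'$ as follows.
\begin{enumerate}[(a)]
\item If some weight of $M$ has a negative entry, take $\lambda'=\lambda_1^+$. The weights removed by this move have $c_k<0$, so Lemma \ref{plemma} applies to them.
\item Otherwise, if some weight has an entry at least $n$, take $\lambda'=\lambda_1^-$. The weights removed have $c_1\ge n>b_s$, so Lemma \ref{xlemma} applies to them.
\item Otherwise, the highest level $(e',s')$ of a weight of $M$ exceeds $(e,s)$. Take $\lambda'=\lambda_{s'}^-$. By maximality, the weights removed are exactly those of level $(e',s')$. They have $E_{s'}=e'\ge e$, while \eqref{invariant} gives $E_u<e$ for all $u\ge s$. Hence $s'<s$. By \eqref{high} they have $c_{s'}>b_{s'}>b_s$, so Lemma \ref{xlemma} applies to them.
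\end{enumerate}
Let $v'$ be the minimum of $\lambda'$ on $\wt(M)$, and let
\[
M'\to M\to B,\qquad B=\Phi_{\lambda'}(M_{v'}),
\]
be the triangle of the $\lambda'$-move.

Every allowed weight $I$ has $\lambda'(I)>v'$. In cases (a) and (b) this holds because $I\subset[0,n-1]$. In case (c), a weight with $E_{s'}\ge e'$ has level at least $(e',s')$, and so is not allowed. This has two consequences. First, $R\Hom(\cW_{e,s},B)=0$ by Lemma \ref{adjunction}. Second, none of the removed weights is allowed, so they all have $\varphi<e$. By Lemmas \ref{xlemma} and \ref{plemma}, their successors also have $\varphi<e$. Thus all weights of $B$ have $\varphi<e$, and $M'$ satisfies \eqref{invariant}.

The process terminates. The values of $(\varphi,\pen)$ are well ordered lexicographically. Each move deletes a nonempty subset of the finite set $\wt(M)$ and inserts finitely many weights, each strictly smaller than a deleted one. By K\"onig's lemma, this cannot continue indefinitely.

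Let $K\in\cW_{e,s}$ be the last object. The cone $C$ of $K\to\Phi_\lambda A$ is an iterated extension of the objects $B$, so it is right orthogonal to $\cW_{e,s}$. Its weights have $E_s\le\varphi<e$. Hence $C>v$, and $C_v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sod}]
For $A\in\cC_{e,s}$, let $K$ be as in Proposition \ref{key}. By Lemma \ref{adjunction} there are isomorphisms
\[
R\Hom(M,K)\simeq R\Hom(M,\Phi_\lambda A)\simeq R\Hom(M_v,A),
\]
natural in $M\in\cW_{e,s}$. So the functor $M\mapsto M_v$ has a right adjoint $\Psi$, with $\Psi(A)=K$.

The counit is the composition $K_v\to(\Phi_\lambda A)_v\to A$. It is an isomorphism by Lemma \ref{bwb} and the vanishing of $C_v$. Hence $\Psi$ is fully faithful, and the fiber of the unit $M\to\Psi(M_v)$ lies in the kernel of $M\mapsto M_v$. This kernel is the preceding term $\cW'$ of the filtration, so
\[
\cW_{e,s}=\langle\Psi(\cC_{e,s}),\ \cW'\rangle .
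\]
The decomposition is $S$-linear because the functor $M\mapsto M_v$ is.

Running through all levels, we decompose $\Db(F_k)\simeq\MF_k[0,n-1]$ into the categories $\cC_{e,s}$ and $\cK_k$. By \eqref{face}, the categories $\cC_{e,k-j}$ for varying $e$ contribute one copy of $\cK_j$ for each sequence satisfying \eqref{prefix}. There are $\mu_{k,j}$ such sequences.
\end{proof}

\begin{remark}
The estimates used nothing about the exponents beyond their nonnegativity and \eqref{exponents}. So Theorem \ref{sod} holds, with the same proof, when $R$ is any sum of Schur functors of degrees between $1$ and $d$ with $R(\bbC^k)\ne0$, and $N_k$ is defined by \eqref{exponents}. This covers, for instance, the isotropic subspaces of a system of alternating forms of any degrees.
\end{remark}

\section{The first two components: quadrics and cubics}\label{examples}
\subsection{The first component}
Let $k=1$ and $N_1-1\le h\le n-1$, and assume that $X$ has the expected dimension. In the proof of Orlov's theorem by windows \cite{Seg,Shi,BFK19}, the category $\MF_1[0,h]$ appears as the orthogonal in $\Db(X)$ to $n-1-h$ consecutive twists of the pullback of $\Db(S)$. Thus $\MF_1[0,N_1-1]$ is the relative Kuznetsov component. When $N_1-1\le t_1<n$, the category $\cK_1$ is glued from it and $t_1+1-N_1$ copies of $\Db(S)$.

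For a quadric fibration, $N_k=k+1$ and $\MF_1[0,1]\simeq\Db(S,\mathcal Cl_0)$. Proposition \ref{hall} with $j=h=1$ has $\ell=n-k-1$, so it yields an embedding precisely when $2k\le n$. This agrees with the range of \cite[Theorem 1.1]{Shah}.

\subsection{Cubics}
Now let $S$ be a point, write $\cE=V$, and let $X=\{f=0\}$ be a smooth cubic. We work on $Y_2$, where $p$ is a binary cubic and $N_2=6$. We use the following window theorem of \cite[Section 3]{BFK19}; see also \cite{HL}.

Let $\Sigma$ be a closed Kempf--Ness stratum in a smooth variety with an invariant potential. Let $\lambda$ be its cocharacter, $Z$ its fixed locus, and $\eta$ the $\lambda$-weight along $Z$ of the determinant of its conormal bundle. Fix an interval of $\eta$ consecutive integers. Then restriction to the complement of $\Sigma$ is an equivalence on the factorizations whose $\lambda$-weights along $Z$ lie in this interval.

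Write $u_1,u_2$ for the basis of $U$. We remove from $Y_2$, in order, the three Kempf--Ness strata for the character $\det U$:
\[
\begin{array}{llll}
\text{stratum, up to }G&\lambda&\eta&\text{chosen interval}\\ \hline
p=0&(1,1)&12&[-6,5]\\
p=u_1^3&(0,1)&5&[-2,2]\\
p=u_1^2u_2,\ x(u_1)=0&(-1,2)&n+6&\text{inside }[-\frac{n+6}2,\frac{n+6}2].
\end{array}
\]
Let $Y^\circ$ be the remaining open set. Applying the theorem three times gives a full subcategory $\mathcal G\subset\MF_2$ equivalent to $\MF(Y^\circ/G,w)$. The next lemma follows \cite{KS}.

\begin{lemma}\label{symsquare}
There is an equivalence $\mathcal G\simeq\Sym^2\Ku(X)$.
\end{lemma}
\begin{proof}
At a point of $Y^\circ$ with $p=u_1^2u_2$, the derivative of $w$ with respect to $x(u_2)$ is a nonzero multiple of $df$ evaluated at $x(u_1)\ne0$. It does not vanish, since $X$ is smooth. By (F2) we may therefore restrict to the locus where $p$ has distinct roots.

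Such cubics form a single orbit, that of $u_1^3+u_2^3$, with stabilizer $\boldsymbol\mu_3^2\rtimes\mathfrak S_2$. We obtain the Landau--Ginzburg model $(V\times V)/(\boldsymbol\mu_3^2\rtimes\mathfrak S_2)$ with potential $f(x_1)+f(x_2)$. By Orlov's theorem \cite{Orl} and the Thom--Sebastiani theorem \cite{BFK14}, its category of graded factorizations is the $\mathfrak S_2$-equivariant category of $\Ku(X)\otimes\Ku(X)$. This is $\Sym^2\Ku(X)$ by definition.
\end{proof}

\begin{lemma}\label{narrow}
If $n\ge18$, then the weights of every $M\in\mathcal G$ are contained in $[-\frac n6-5,\ \frac n6+11]$.
\end{lemma}
\begin{proof}
Put $R=\Sym^3U$, and let $M_R$ be the restriction of $M$ to $\{x=0\}=R$, where $w$ vanishes. We regard it as $T$-equivariant. By Lemma \ref{minimal}, it is built from line bundles $\cO(\chi)$ with $-6\le\chi_1+\chi_2\le5$.

Let $\chi$ be a character of $T$ occurring in the cohomology of $M|_0$. The Koszul resolution of the origin of $R$ shows that
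\[
R\Hom_R(\cO(\nu),M_R)^T\ne0
\]
for some $\nu=\chi-\sigma$, where $\sigma$ is a possibly empty sum of exponents. This forces $\nu_1+\nu_2\ge-6$. Local cohomology at the origin contributes only when $\nu_1+\nu_2\le5-12$. So $M_R(-\nu)$ has nonzero invariant cohomology on $R\smallsetminus0$.

The four monomials $u_2^3$, $u_1u_2^2$, $u_1^2u_2$, $u_1^3$ are fixed, respectively, by the cocharacters
\[
\gamma=(1,0),\quad(2,-1),\quad(1,-2),\quad(0,-1).
\]
Stratify $R\smallsetminus0$ by the first of these monomials which has a nonzero coefficient. On each stratum, the functions and the normal bundle have nonnegative $\gamma$-weights. Hence the local cohomology of $M_R(-\nu)$ along the stratum has no invariants if all its $\gamma$-weights at the corresponding monomial are positive.

This positivity must therefore fail at one of the four monomials. By the table and the symmetry $u_1\leftrightarrow u_2$, one of the following holds:
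\[
\nu_1\ge-2,\qquad 2\nu_1-\nu_2\ge-\tfrac{n+6}2,\qquad \nu_1-2\nu_2\ge-\tfrac{n+6}2,\qquad -\nu_2\ge-2 .
\]
Together with $\nu_1+\nu_2\ge-6$ and $n\ge18$, each of them implies $\nu_1\ge-\frac n6-5$. So $\chi_1\ge-\frac n6-5$, and by Weyl symmetry the same bound holds for $\chi_2$. As $\chi_1+\chi_2\le5$, both entries are at most $\frac n6+10$. Adding $\rho=(1,0)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Here $N_k=\binom{k+2}2$, and the hypothesis implies $n\ge18$. By Lemmas \ref{symsquare} and \ref{narrow}, after a twist by $\det U$ the category $\Sym^2\Ku(X)$ embeds in $\MF_2[0,h]$, where $h=\lfloor n/3\rfloor+16$. The hypothesis gives
\[
\ell=n-1-h-N_k+6\ \ge\ \tfrac{2n}3-N_k-11\ \ge\ k-2 .
\]
For $k\ge3$, apply Proposition \ref{hall}. For $k=2$ the inequality says that $h\le n-1$, and Proposition \ref{window} applies.
\end{proof}

In these examples the essential categories occupy much narrower windows than $\Omega_j$. This leaves the following problem open.

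\begin{question}
Is there a decomposition as in Theorem \ref{sod} throughout the Fano range $n>N_k$, whose components are independent of $k$ and are fractional Calabi--Yau categories when $X$ is a general hypersurface?
\end{question}

\end{document}
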